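\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}

\title{Strong uniqueness and sharp estimates for tangent flows\\ with a compact shrinker factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
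\maketitle

\begin{abstract}
Suppose that a closed Ricci flow has a tangent flow $N\times\R^d$ at its first singular time, where $N$ is a closed Ricci shrinker. We prove strong uniqueness under an explicit sign condition on $N$. It holds for every Einstein manifold and for non-Einstein examples, among them all K\"ahler--Ricci solitons on del Pezzo surfaces. The modified flow converges in a fixed embedding at the endpoint \L ojasiewicz rate, with a polynomial weight, on regions of polynomial radius. For round cylinders the estimate is $C(1+|x|^2)/s$ on $|x|^2\le cs$, and neckpinches show that it is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

A tangent flow is a limit of rescalings along a sequence of scales, and different sequences could give different limits. Colding--Minicozzi \cite{CM15} excluded this for cylindrical singularities of mean curvature flow. For Ricci flow the identification with the model has to be constructed as well. Uniqueness is called strong when a single identification serves at all scales.

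Chan--Ma--Zhang \cite{CMZ} proved uniqueness of closed smooth tangent flows, and Li--Yan--Zhang \cite{LYZ} treated asymptotically conical ones. Round cylinders were studied by Colding--Minicozzi \cite{CM25}, Fang--Li \cite{FLC} and Bamler--Lai \cite{BL}. For $N\times\R^d$ with $N$ Einstein, Fang--Li \cite{FLQ} obtained strong uniqueness under spectral and obstruction hypotheses. Li \cite{Li} removed those hypotheses, using the radial obstruction of \cite{FLR}. We allow factors that are not Einstein. We also improve the rate, the weight and the region in the estimate of \cite{Li}.

Let $(N^m,g_N,f_N)$ be closed and connected, with $m\ge2$ and $\Ric+\nabla^2f_N=g_N/2$. Normalize $\mathrm d\mu_N=(4\pi)^{-m/2}e^{-f_N}\mathrm dV$ to have mass one. Let $\Theta=\boldsymbol\mu(g_N,1)$ be Perelman's entropy, and put
\[
v_N=f_N-\int_Nf_N\dd\mu_N=f_N-\frac m2-\Theta .
\]
For $d\ge1$ and $n=m+d$ the model is
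\[
\bar M=N\times\R^d,\qquad \bar g=g_N+g_E,\qquad \bar f=f_N+|x|^2/4,\qquad \bar\mu=\mu_N\otimes\nu,
\]
where $\mathrm d\nu=(4\pi)^{-d/2}e^{-|x|^2/4}\mathrm dx$. We write $N_R=N\times B_R(0)$ and $[U]_k=\sum_{l\le k}|\bar\nabla^lU|_{\bar g}$.

Let $(\Rm\eta)_{ij}=R_{ikjl}\eta^{kl}$, so that $\Rm g=\Ric$. Let $\mathscr E_\lambda$ be the space of symmetric two-tensors on $N$ with $\dv_{f_N}\eta=0$ and $(\Delta_{f_N}+2\Rm)\eta=\lambda\eta$. For each integer $j\ge1$ define
\begin{equation}\label{eq:Q}
Q_j(\eta)=\int_N(j+v_N)|\eta|^2\dd\mu_N,\qquad \eta\in\mathscr E_{j/2}.
\end{equation}
Only finitely many of these spaces are nonzero. Our hypothesis is:
\begin{equation}\tag{D}\label{D}
\text{the forms $Q_j$, $j\ge1$, are all positive definite or all negative definite.}
\end{equation}
It holds whenever $\min v_N>-1$. In particular it holds for every Einstein factor, where $v_N=0$.

Two numbers enter the estimate. By Sun--Wang \cite[Lemmas 2.2 and 3.1]{SW}, every metric $g$ near $g_N$ in a sufficiently high $C^k$ norm has a unique minimizing potential $f_g$, which depends analytically on $g$, and there is $p_N\in(1,2]$ such that
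\begin{equation}\label{eq:SW}
|\boldsymbol\mu(g,1)-\Theta|\le C\,\|g/2-\Ric_g-\nabla^2f_g\|_{L^2}^{p_N}.
\end{equation}
Set
\[
p=\min\{3/2,p_N\},\qquad \gamma=\frac{p-1}{2-p}\in(0,1],\qquad \Lambda=\max_N\max_{|\eta|=1}2\langle\Rm\eta,\eta\rangle .
\]
Since $\Ric\in\mathscr E_1$, we have $\Lambda\ge1$.

Let $(M^n,g(t))$, $-T_0\le t<0$, be a closed Ricci flow with first singular time $0$, and suppose that $\boldsymbol\mu(g(-T_0),\tau)\ge-Y$ for $0<\tau\le T_0$. A point $z_*$ of the time-zero completion has a conjugate heat kernel $(4\pi|t|)^{-n/2}e^{-f(t)}$. On negative times it is a smooth limit of kernels based at regular points \cite[Theorem 5.20]{FLS}. Put $s=-\log|t|$. The \emph{modified flow} $(g_s,f_s)$ is the pullback of $(|t|^{-1}g(t),f(t))$ by the flow of $-\nabla f$, where the gradient is taken in the rescaled metric. The probability measure $\mathrm d\mu=(4\pi)^{-n/2}e^{-f_s}\mathrm dV_{g_s}$ does not depend on $s$.

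\begin{theorem}\label{thm:main}
Assume \eqref{D}. If one tangent flow at $z_*$ is the shrinking flow of $(\bar M,\bar g,\bar f)$, then so is every tangent flow at $z_*$. Moreover, there are a time-independent smooth open embedding $\Psi:\bar M\to M$ with $\Psi^*\mu=\bar\mu$ and a time $\bar s$ such that, for all $k\ge0$ and $s\ge\bar s$,
\begin{equation}\label{eq:main}
[\Psi^*g_s-\bar g]_k+[\Psi^*f_s-\bar f]_k\le C_k\,\frac{(1+|x|)^{2\Lambda}}{s^{\gamma}}
\qquad\text{on }\{(1+|x|)^{2\Lambda}\le c\,s^\gamma\}.
\end{equation}
The constants $c>0$ and $C_k$ depend only on the shrinker $N$ and on $d,p,Y$, and $C_k$ also on $k$.
\end{theorem}

For Einstein $N$, \cite[Theorem 1.1]{Li} bounds the left side of \eqref{eq:main} by $Ce^{\bar f/2}s^{-\gamma'}$ on $\{\bar f\le c\log s\}$, for each $\gamma'<\gamma$ and $c<2\gamma'$. The exponent $p_N$ there comes from the finite-dimensional reduction of $\boldsymbol\mu$, and the usual Lyapunov--Schmidt argument shows that it is admissible in \eqref{eq:SW}. Thus Theorem~\ref{thm:main} contains that theorem. It attains the endpoint $\gamma$, replaces the Gaussian weight by a polynomial, and replaces the radius $\sqrt{\log s}$ by a power of $s$.

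If $\mathscr E_0=0$, we may take $p_N=2$, and then $\gamma=1$. If $N$ is Einstein with nonnegative sectional curvature, then $\Lambda=1$. Both statements apply to round spheres, and \eqref{eq:main} becomes
\begin{equation}\label{eq:round}
[\Psi^*g_s-\bar g]_k+[\Psi^*f_s-\bar f]_k\le C_k\frac{1+|x|^2}{s}\qquad\text{on }\{|x|^2\le cs\}.
\end{equation}
For the neckpinches of Angenent--Knopf \cite{AK07} there is a matching lower bound (Proposition~\ref{prop:sharp}). The radius $\sqrt s$ is also the one in the normal form of Sun--Xue \cite{SX} for mean curvature flow.

Condition \eqref{D} holds for the Koiso--Cao solitons on the one-point blow-ups of $\mathbb{CP}^l$, for every closed K\"ahler shrinker of real dimension four, and for the product of any of these with an Einstein manifold. It is not automatic: Proposition~\ref{prop:negative} shows that $Q_2(\Ric)$ can be negative. We do not settle uniqueness for factors that violate \eqref{D}, and we do not claim that $\Lambda$ is the best exponent for every $N$.

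The proof needs neither a divergence-free gauge nor a finite-dimensional reduction on $\bar M$. We use the first $d$ eigenfunctions of $\Delta_f$ as coordinates, following the propagation of almost splitting in \cite{CM25}. For such an eigenfunction $u$, a scalar integration by parts shows that
\[
\int\bigl(1+f-n/2-\Theta\bigr)|\nabla^2u|^2\dd\mu
\]
almost vanishes. This is an identity of Pohozaev type, in the spirit of Giga--Kohn \cite{GK}. For Einstein $N$ it is an intrinsic form of the radial obstruction \cite[Theorem 4.1]{FLR}. Under \eqref{D} it bounds $\nabla^2u$ by the square root of the soliton defect. The trapezoid rule then gives a \L ojasiewicz inequality with no loss in the exponent. We iterate it by the extension--improvement scheme of Colding--Ilmanen--Minicozzi \cite{CIM}, with a delayed recurrence and an augmented entropy adapted from \cite{Li}.

To pass from logarithmic to polynomial radii we must control $f$, which solves a backward equation. Fang--Li \cite{FLC} compare $f$ with a forward solution on time intervals of bounded length. We add a damping term near the center, so that the comparison lasts for times comparable to $s$. Three successive barrier arguments then give the weight in \eqref{eq:main}.

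Section~\ref{sec:pre} collects identities and propagates regularity. Section~\ref{sec:loj} proves the \L ojasiewicz inequality, and Section~\ref{sec:sum} constructs $\Psi$. Section~\ref{sec:outer} proves \eqref{eq:main}. Section~\ref{sec:ex} gives the examples.

\section{Weighted identities and regular regions}\label{sec:pre}

Constants depend only on $N,d,p,Y$ and on the parameters indicated. We always take $s$ large, and the meaning of ``large'' may depend on the flow.

\subsection{The modified flow}

For a metric--potential pair $(g,f)$ with measure $\mathrm d\mu=(4\pi)^{-n/2}e^{-f}\mathrm dV$, put $\Delta_f=\Delta-\nabla_{\nabla f}$, $\dv_f=\dv-i_{\nabla f}$, $\mathcal L=\Delta_f+2\Rm$, and
\begin{gather*}
\Phi=g/2-\Ric-\nabla^2f,\qquad w=2\Delta f-|\nabla f|^2+\Sc+f-n,\\
\D=\|\Phi\|_{L^2(\mu)},\qquad \W=\int w\dd\mu .
\end{gather*}
The contracted Bianchi identity and the trace of $\Phi$ give
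\begin{equation}\label{eq:id}
\mathrm dw=-2\dv_f\Phi,\qquad |\nabla f|^2=f-\Sc-w-2\Tr\Phi,\qquad \Delta_ff=\frac n2-f+w+\Tr\Phi .
\end{equation}
A variation $J=(\dot g,\dot f)$ changes $\mathrm d\mu$ at the relative rate $\kappa=\frac12\Tr\dot g-\dot f$, and
\begin{equation}\label{eq:lin}
\begin{split}
\mathrm D\Phi[J]&=\tfrac12\mathcal L\dot g-\sym\nabla\dv_f\dot g+\nabla^2\kappa+\sym(\Phi\circ\dot g),\\
\mathrm Dw[J]&=-(2\Delta_f+1)\kappa+\dv_f\dv_f\dot g+\langle\Phi,\dot g\rangle ;
\end{split}
\end{equation}
see \cite[Lemma 2.2]{FLR}. Along the modified flow,
\begin{equation}\label{eq:flow}
\partial_sg=2\Phi,\qquad \partial_sf=\Tr\Phi,\qquad (\partial_s+\Delta_f)w=2|\Phi|^2 .
\end{equation}
A fixed point of the original flow moves along an integral curve of $D_s=\partial_s+\nabla f$, which we call a \emph{worldline}. Thus $\Box=\partial_s-\Delta_f=D_s-\Delta$ is the heat operator $|t|(\partial_t-\Delta_{g(t)})$.

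We use four global facts. The first is Perelman's inequality $w\le0$ \cite[Corollary 9.3]{Per}. The next two are $f\ge-C$ and $\Sc\ge-C$ \cite[Lemma 3.1 and its proof]{Li}. The last is the Hein--Naber inequality \cite{HN}
\begin{equation}\label{eq:lsi}
\int\varphi^2\log\varphi^2\dd\mu\le4\int|\nabla\varphi|^2\dd\mu\qquad\text{when }\int\varphi^2\dd\mu=1 .
\end{equation}
The first and last pass from regular base points to $z_*$ by smooth convergence of the kernels.

The tangent flow hypothesis provides times $\sigma_i\to\infty$ and embeddings $\iota_i$ of an exhaustion of $\bar M$ such that
\begin{equation}\label{eq:tangent}
\iota_i^*(g_{\sigma_i+s},f_{\sigma_i+s})\longrightarrow(\bar g,\bar f)\quad\text{smoothly on compact subsets of }\bar M\times\R .
\end{equation}

\begin{definition}
A point $y\in M$ is \emph{$\epsilon$-cylindrical} at time $s$ if there is an embedding $\iota:N_{1/\epsilon}\to M$ with $y\in\iota(N\times\{0\})$ and $[\iota^*g_s-\bar g]_{\lfloor1/\epsilon\rfloor}\le\epsilon$. It is \emph{$\epsilon$-central} if $\iota$ can be chosen so that also $[\iota^*f_s-\bar f]_{\lfloor1/\epsilon\rfloor}\le\epsilon$.
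\end{definition}

Below, $y_0$ is a point that is fixed in the modified flow and is $\epsilon$-central, with $\epsilon$ small, at the times considered. We write $r=d_{g_s}(y_0,\cdot)$ and $B_s(\rho)=\{r\le\rho\}$.

\begin{lemma}\label{lem:tail}
At such times,
\begin{equation}\label{eq:tail}
\int_{\{r>\rho\}}(1+|w|)\dd\mu\le Ce^{-(\rho-C)_+^2/4}.
\end{equation}
At all large times, the function $\omega=\Theta-w$ is nonnegative, and
\begin{equation}\label{eq:E}
E(s):=\Theta-\W(g_s,f_s)=\int\omega\dd\mu=2\int_s^\infty\D^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lsi} and the Herbst argument, $r$ differs from its mean by more than $\rho$ on a set of measure at most $2e^{-\rho^2/4}$. The mean is bounded because $\mu(B_s(1))\ge c$. This bounds the mass. For a Lipschitz function $\varphi$, integration by parts gives
\[
\int\varphi^2|w|\dd\mu=\int\bigl(\varphi^2(n-f-\Sc-|\nabla f|^2)+4\varphi\langle\nabla\varphi,\nabla f\rangle\bigr)\dd\mu\le\int(C\varphi^2+4|\nabla\varphi|^2)\dd\mu .
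\]
A cutoff in $r$ now yields \eqref{eq:tail}. Together with \eqref{eq:tangent}, it shows that $w\to\Theta$ in $L^1(\mu)$ along $\sigma_i$. By \eqref{eq:flow}, $\int(w-\Theta)_+\dd\mu$ is nondecreasing in $s$, so it vanishes. Integrating the last equation of \eqref{eq:flow} gives \eqref{eq:E}.
\end{proof}

\subsection{Propagation of regularity}

In the original flow, $y_0$ moves with rescaled speed $|\nabla f|(y_0)\le C$. Hence Perelman's distance estimates \cite[Lemma 8.3]{Per} give
\begin{equation}\label{eq:dist}
\Box r\ge r/2-C,\qquad D_sr\ge r/2-C .
\end{equation}
The first holds on $\{r\ge1\}$ in the barrier sense. The second holds at each point whose unit ball has bounded curvature.

We call a ball $B_s(\rho)$ \emph{regular} if at each of its points
\begin{equation}\label{eq:regular}
\operatorname{inj}\ge C_0^{-1},\qquad |\nabla^k\Rm|\le C_k,\qquad |\nabla^kf|\le C_k(1+r)^{2k+2}\qquad(k\ge0).
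\end{equation}
The sequence $C_k$ is fixed by the next lemma. Its first step is the argument of \cite[Proposition 6.2]{FLC}.

\begin{lemma}[Extension]\label{lem:ext}
There are constants $C$ and $C_k$, and for each $T\ge1$ a number $\epsilon_T>0$, with the following property. Let $1\le s-s'\le T$. Suppose that $y_0$ is $\epsilon_T$-central on $[s',s]$ and that all points of $B_{s'}(\rho)$ are $\epsilon_T$-cylindrical at time $s'$. Then $B_s(e^{(s-s')/2}(\rho-C))$ is regular.
\end{lemma}

\begin{proof}
Fix a small $\epsilon$. If $\epsilon_T$ is small enough, a worldline that is $\epsilon_T$-cylindrical at time $s'$ stays $\epsilon$-cylindrical until time $s'+T+1$. Otherwise take a sequence of counterexamples, normalized so that $s'$ corresponds to $t=-1$. Suppose that they converge to the model flow at a time $t<0$. Pseudolocality \cite[Theorem 10.1]{Per}, Shi's estimates and Hamilton's compactness theorem give a complete limit of bounded curvature on $[t,t+c|t|]$. It is the model flow by Chen--Zhu uniqueness \cite{CZ}. Finitely many repetitions give a contradiction.

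Shi's estimates now give the first two bounds in \eqref{eq:regular} near these worldlines on $[s-\frac12,s+1]$, with constants independent of $T$. By \eqref{eq:dist}, worldlines from $\partial B_{s'}(\rho)$ never meet $y_0$, and they satisfy $r\ge e^{(s-s')/2}(\rho-C)$ at time $s$. So worldlines from $B_{s'}(\rho)$ cover the asserted ball, together with a collar after we increase $C$.

To bound $f$, let $s$ correspond to $t=-1$ and work in the original flow. The density $\mathcal K=(4\pi|t|)^{-n/2}e^{-f}$ is a bounded solution of the conjugate heat equation on $[-1,-1/e]$. Interior estimates give $f(y_0,-1+c)\le C$ for some $c>0$. Along a curve $\alpha$ in our region, Perelman's Harnack inequality \cite[Corollary 9.4]{Per} gives
\[
-\frac{\mathrm d}{\mathrm dt}f(\alpha(t),t)\le\frac12(\Sc+|\dot\alpha|^2)-\frac f{2|t|}\le C(1+|\dot\alpha|^2).
\]
Apply this to geodesics ending at $y_0$ and to constant curves. For $-1\le t\le-1+c/2$ we obtain
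\[
f(y,-1)-C\le f(y,t)\le C(1+r)^2 .
\]
The local gradient estimate of \cite[Section 3]{EKNT} states that a solution with $0<\mathcal K\le A$ in a region of bounded geometry satisfies $|\nabla\log\mathcal K|\le C(1+\log(A/\mathcal K))$ in the interior. Hence $|\nabla f|\le C(1+r)^2$. It follows that $\mathcal K\le C\mathcal K(y,-1)$ on the forward parabolic cylinder of radius $c(1+r)^{-2}$ at $(y,-1)$. Interior estimates on that cylinder give $|\nabla^k\mathcal K|\le C_k(1+r)^{2k}\mathcal K$ at $(y,-1)$. This proves \eqref{eq:regular}.
\end{proof}

The following lemma adapts an argument of Cao--Zhou \cite{CaZ}.

\begin{lemma}\label{lem:growth}
Let $B_s(\rho)$ be regular. Let $\hat f$ be any potential on it, with associated quantities $\hat\Phi,\hat w$. Suppose that $|\hat f(y_0)|+|\hat w|+(1+\rho)|\hat\Phi|\le A$. Then, with $C=C(A)$,
\[
|\nabla\hat f|^2\le\hat f+C,\qquad |\Delta_{\hat f}\hat f+\hat f|\le C,\qquad |\hat f-r^2/4|\le C(1+r).
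\]
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:id}, and the first implies the upper bound for $\hat f$. Along a minimizing unit-speed geodesic $\alpha$ from $y_0$, the second variation formula gives $\int_0^r\Ric(\dot\alpha,\dot\alpha)\le C$. Since $\nabla^2\hat f=g/2-\Ric-\hat\Phi$, we get $(\hat f\circ\alpha)'(r)\ge r/2-C$. Integration gives the lower bound.
\end{proof}

\section{A \L ojasiewicz inequality with the endpoint exponent}\label{sec:loj}

Put $R(\delta)=\sqrt{7\log(1/\delta)}$. We work at one time and omit $s$.

\begin{proposition}[Improvement]\label{prop:loj}
Assume \eqref{D}. For every $\epsilon'>0$ there is $\epsilon>0$ with the following property. Suppose that $y_0$ is $\epsilon$-central, $0<\delta\le\epsilon$, $\D\le\delta$, and $B(R(\delta)+3)$ is regular. Then every point of $B(0.9R(\delta))$ is $\epsilon'$-cylindrical, and
\[
E\le C\delta^p .
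\]
\end{proposition}

We assume these hypotheses throughout the section and write $R=R(\delta)$. The symbol $o(1)$ refers to $\epsilon\to0$. We write $A\lessapprox B$ if $A\le C_\theta\delta^{-\theta}B$ for every $\theta>0$. Thus $e^{CR}\lessapprox1$, while $e^{-R^2/4}=\delta^{7/4}$.

We begin with pointwise bounds. On a ball of radius $R^{-4}$ centered at $y\in B(R+2)$, the oscillation of $f$ is bounded. So the unweighted $L^2$ norm of $\Phi$ there is at most $C\delta e^{f(y)/2}$. Interpolation with \eqref{eq:regular} gives $|\nabla^k\Phi|\lessapprox\delta e^{f/2}$ for every $k$.

Let $\rho\le R+1$ be maximal such that $f\le\frac{15}8\log(1/\delta)$ on $B(\rho)$. On this ball $|\Phi|+|\nabla w|\lessapprox\delta^{1/16}$, by \eqref{eq:id}. So Lemma~\ref{lem:growth} applies and gives $f\le\frac74\log(1/\delta)+CR$. Hence $\rho=R+1$, and on $B(R+1)$
\begin{equation}\label{eq:point}
\begin{gathered}
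|\nabla f|^2\le f+C,\qquad |\Delta_ff+f|\le C,\qquad |f-r^2/4|\le C(1+r),\\
|\nabla^k\Phi|\lessapprox\delta e^{r^2/8}.
\end{gathered}
\end{equation}

\subsection{An identity for the first eigenfunctions}

Let $\lambda_1\le\dots\le\lambda_d$ be the first nonzero eigenvalues of $-\Delta_f$ on the closed manifold $M$. Choose eigenfunctions with $\int u_au_b\dd\mu=2\delta_{ab}$. Inequality \eqref{eq:lsi} gives $\lambda_1\ge\frac12$. Cut-off coordinate functions in the central chart give $\lambda_d\le\frac12+o(1)$.

By \eqref{eq:lsi} and Gross's hypercontractivity theorem \cite{Gr}, $\|u_a\|_{L^l(\mu)}\le C_l$ for every finite $l$. Elliptic estimates on balls of radius $c(1+r)^{-4}$ then give
\begin{equation}\label{eq:ubound}
|\nabla^ku_a|\le C_{k,\theta}e^{\theta r^2}\quad\text{on }B(R),\qquad\text{for every }\theta>0 .
\end{equation}
As $\epsilon\to0$, the $u_a$ subconverge locally smoothly, with no loss of $L^2$ mass, to eigenfunctions of the model with eigenvalue $\frac12$. The Bochner formula shows that the first nonzero eigenvalue of $-\Delta_{f_N}$ exceeds $\frac12$. So the limits are orthonormal linear coordinates on $\R^d$.

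Let $u$ be one of the $u_a$, with eigenvalue $\lambda$. Put
\[
H=\nabla^2u,\qquad v=f-n/2-\Theta .
\]
Let $\chi$ be a cutoff with bounded first and second derivatives, equal to one on $B(R-2)$ and supported in $B(R-1)$.

\begin{lemma}\label{lem:poh}
We have
\begin{align}
\int\chi|H|^2\dd\mu&=(1+o(1))(\lambda-\tfrac12)+O(\delta),\label{eq:poh1}\\
\int\chi(1+v)|H|^2\dd\mu&=o(1)(\lambda-\tfrac12)+O(\delta).\label{eq:poh2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:tail} and \eqref{eq:ubound}, every term below in which a derivative falls on $\chi$ is $\lessapprox\delta^{7/4}$. Every term with an undifferentiated factor $\Phi$ is $O(\delta)$, by Cauchy--Schwarz. The Bochner formula reads
\[
\Delta_f|\nabla u|^2=2|H|^2-(2\lambda-1)|\nabla u|^2-2\Phi(\nabla u,\nabla u).
\]
Since $\int\chi|\nabla u|^2\dd\mu\to1$, integration gives \eqref{eq:poh1}.

Using $\Delta_fu^2=2|\nabla u|^2-2\lambda u^2$, we also obtain
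\[
(\Delta_f+1)\Delta_fu^2=4|H|^2-(2\lambda-1)(4|\nabla u|^2-2\lambda u^2)-4\Phi(\nabla u,\nabla u).
\]
Multiply by $\chi v$ and integrate. By \eqref{eq:id}, $(\Delta_f+1)v=\Tr\Phi-\omega$ and $\mathrm d\omega=2\dv_f\Phi$. So, up to $O(\delta)$, the left side becomes
\[
-\int\chi\,\omega\,\Delta_fu^2\dd\mu=-2\int\chi\langle\Phi,\nabla^2(u^2)\rangle\dd\mu+O(\delta)=O(\delta).
\]
On the model, $v=v_N+|x|^2/4-d/2$ satisfies $\int v\dd\bar\mu=0$ and $\int vx_1^2\dd\bar\mu=2$. Therefore
\[
\int\chi v(4|\nabla u|^2-2\lambda u^2)\dd\mu=-2+o(1).
\]
It follows that $\int\chi v|H|^2\dd\mu=-(1+o(1))(\lambda-\frac12)+O(\delta)$. Adding \eqref{eq:poh1} proves \eqref{eq:poh2}.
\end{proof}

\subsection{The Hessian estimate}

For a tensor $U$ we write $U=\cO$ if, for each fixed $k$, all sufficiently small $\epsilon$, and every $\theta>0$,
\[
|\nabla^kU|\le C_k\delta^{1/2}(1+r)^{C_k}+C_{k,\theta}\,\delta^{7/8-\theta}e^{r^2/8}.
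\]
Such bounds are preserved by multiplication by powers of $1+r$ and by radial integration. On $B(0.97R)$ they imply $|\nabla^kU|\le C_k\delta^{1/20}$. The next lemma is the only place where \eqref{D} is used.

\begin{lemma}\label{lem:hess}
We have $H=\cO$ on $B(R-1)$, and $\lambda-\frac12\le C\delta$.
\end{lemma}

\begin{proof}
Commuting derivatives in $\Delta_fu=-\lambda u$ gives
\begin{equation}\label{eq:H}
\begin{split}
\mathcal LH&=(1-\lambda)H+\Phi*H+\nabla\Phi*\nabla u,\\
\dv_fH&=(\tfrac12-\lambda)\,\mathrm du-\Phi(\nabla u,\cdot).
\end{split}
\end{equation}
So, for a fixed $K$, we have $(\Delta_f+K)|H|\ge-C_\theta\delta^{1-\theta}e^{f/2}$ wherever $H\ne0$. By \eqref{eq:point}, there is a fixed $r_0$ such that on $\{r_0\le r\le R\}$
\[
f\ge1,\qquad (\Delta_f+K)f^{K+1}<0,\qquad (\Delta_f+K)e^{f/2}\le-e^{f/2}.
\]
Put $h=\sup_{B(r_0)}|H|$. On $\{r=R\}$ we have $|H|\lessapprox1\lessapprox\delta^{7/8}e^{f/2}$. The maximum principle holds on this annulus because there is a positive strict supersolution. It gives
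\[
|H|\le hf^{K+1}+C_\theta\delta^{7/8-\theta}e^{f/2}.
\]
Local elliptic estimates for \eqref{eq:H} now yield
\begin{equation}\label{eq:Hh}
|\nabla^kH|\le C_kh(1+r)^{C_k}+C_{k,\theta}\,\delta^{7/8-\theta}e^{r^2/8}\quad\text{on }B(R-1).
\end{equation}
By \eqref{eq:tail}, $\int_{B(R)}e^{r^2/4}\dd\mu\lessapprox1$. So \eqref{eq:poh1} gives $\lambda-\frac12\le C(h^2+\delta)$. It remains to prove that $h^2\le C\delta$ when $\epsilon$ is small.

Suppose instead that $\epsilon\to0$ and $h^2/\delta\to\infty$ along a sequence. Note that $h\to0$, since $u$ converges to a linear function. By \eqref{eq:Hh}, $H/h$ subconverges to a nonzero tensor $H_\infty$ on $\bar M$ whose derivatives all grow at most polynomially. The last term of \eqref{eq:Hh} contributes $\lessapprox\delta^{7/4}$ to the tail of the integral in \eqref{eq:poh2}, which is $o(h^2)$. We may therefore pass to the limit in \eqref{eq:H} and \eqref{eq:poh2}:
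\[
\mathcal LH_\infty=\tfrac12H_\infty,\qquad \dv_{\bar f}H_\infty=0,\qquad \int(1+v)|H_\infty|^2\dd\bar\mu=0 .
\]

On components with a Euclidean index, $\mathcal L=\Delta_{\bar f}\le0$, so those components vanish. Expand $H_\infty=\sum_IP_I(x)\eta_I$ in orthonormal Hermite polynomials, where $P_I$ has degree $|I|$. The first two equations say that $\eta_I\in\mathscr E_{(1+|I|)/2}$. Thus the sum is finite, and coefficients of different degrees are orthogonal in $L^2(\mu_N)$.

The three-term recurrence for Hermite polynomials gives
\[
\int(|x|^2/4-d/2)P_IP_{I'}\dd\nu=|I|\,\delta_{II'}\qquad\text{when }|I|=|I'|.
\]
Consequently
\[
0=\int(1+v)|H_\infty|^2\dd\bar\mu=\sum_IQ_{1+|I|}(\eta_I).
\]
By \eqref{D}, $H_\infty=0$. This is a contradiction.
\end{proof}

\subsection{Product coordinates}

Put $R'=0.95R$. For a pair $(g',f')$ on $N$, let $P(g',f')=(g'+g_E,f'+|x|^2/4)$. On $N_{R'}$, the notation $\cO$ refers to $\bar\nabla$ and to $|x|$ in place of $r$.

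\begin{lemma}\label{lem:chart}
There are an embedding $\iota:N_{R'}\to M$ and a pair $(g_0,f_0)$ on $N$ such that
\[
\iota^*(g,f)=P(g_0,f_0)+\cO,\qquad \iota(N_{R'-1})\supset B(R'-C).
\]
Moreover, $(g_0,f_0)=(g_N,f_N)+o(1)$ in each fixed $C^k$ norm.
\end{lemma}

\begin{proof}
Work on $B(0.97R)$. Change $u=(u_1,\dots,u_d)$ by a matrix $\mathrm{Id}+o(1)$ so that $\Gamma_{ab}=\langle\nabla u_a,\nabla u_b\rangle$ is the identity at $y_0$. Lemma~\ref{lem:hess} and integration along geodesics give
\[
\Gamma_{ab}=\delta_{ab}+\cO,\qquad \langle\nabla f,\nabla u_a\rangle=\Delta u_a-\Delta_fu_a=u_a/2+\cO .
\]
Set $X_a=\Gamma^{ab}\nabla u_b$ and $g^{\rm v}=g-\Gamma^{ab}\mathrm du_a\otimes\mathrm du_b$. Then
\[
X_au_b=\delta_{ab},\qquad g^{\rm v}(X_a,\cdot)=0,\qquad L_{X_a}g^{\rm v}=\cO,\qquad X_a(f-|u|^2/4)=\cO .
\]

After a rotation, $u=x+o(1)$ on fixed subsets of the central chart. The implicit function theorem gives an embedding $\iota_0:N\to u^{-1}(0)$ close to the central fiber. Put $(g_0,f_0)=\iota_0^*(g,f)$. Let $\iota(\xi,x)$ be the image of $\iota_0(\xi)$ under the time-one flow of $\sum_ax_aX_a$.

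These flow lines have length at most $(1+C\delta^{1/20})|x|$, so they stay in $B(0.96R)$. We have $u\circ\iota=x$, and hence $|r\circ\iota-|x||\le C$. The same identity and uniqueness for ordinary differential equations show that $\iota$ is injective.

Put $\iota_t(\xi,x)=\iota(\xi,tx)$. Since $g^{\rm v}(X_a,\cdot)=0$,
\begin{align*}
\iota^*g^{\rm v}-g_0&=\sum_a\int_0^1x_a\,\iota_t^*(L_{X_a}g^{\rm v})\dd t,\\
\iota^*f-|x|^2/4-f_0&=\sum_a\int_0^1x_a\,\iota_t^*\bigl(X_a(f-|u|^2/4)\bigr)\dd t .
\end{align*}
Fix $k$. On $N_1$ we have $[\iota^*g-\bar g]_k=o(1)$. Suppose that $[\iota^*g-\bar g]_k\le\frac12$ on $N_\rho$. Then the $C^k$ norms defined by $\iota^*g$ and by $\bar g$ are comparable there, and pullback by $x\mapsto tx$ does not increase the latter. So both integrals are $\cO$ through order $k$ on $N_\rho$. This improves the assumed bound to $o(1)$. By continuity in $\rho$, the estimate holds on $N_{R'}$, and $\iota$ is an embedding.

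Finally, a path that starts on $\iota_0(N)$ and leaves $\iota(N_{R'-1})$ changes $|u|$ by $R'-1$. Its length is therefore at least $R'-C$, which gives the inclusion.
\end{proof}

\subsection{Entropy comparison}

We first extend \eqref{eq:SW} to potentials that are not minimizers.

\begin{lemma}\label{lem:compact}
Let $(g',f')$ be a pair of mass one on $N$, close to $(g_N,f_N)$ in a sufficiently high $C^k$ norm. Then its quantities $\W',w',\D'$ satisfy
\[
|\W'-\Theta|\le C(\D')^{p_N},\qquad \|w'-\Theta\|_{L^2}\le C\D' .
\]
\end{lemma}

\begin{proof}
Solve $\Delta_{f'}U=w'-\W'$. By \eqref{eq:id},
\[
\|w'-\W'\|_2^2=-2\int\langle\Phi',\nabla^2U\rangle\dd\mu'\le C\D'\|w'-\W'\|_2 .
\]
The difference $\varphi=f'-f_{g'}$ is small in $C^1$ and satisfies
\[
(2\Delta_{f_{g'}}+1)\varphi=|\nabla\varphi|^2+w'-\boldsymbol\mu(g',1).
\]
The operator on the left is uniformly invertible on functions of mean zero. The mean of $\varphi$ is $O(\|\varphi\|_2^2)$, because both pairs have mass one. Absorbing the quadratic terms gives $\|\varphi\|_{H^2}\le C\D'$. Hence $\|\Phi(g',f_{g'})\|_2\le C\D'$. Since $f_{g'}$ is a constrained critical point, also $|\W'-\boldsymbol\mu(g',1)|\le C\|\varphi\|_{H^1}^2\le C(\D')^2$. Now apply \eqref{eq:SW}.
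\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loj}]
Lemma~\ref{lem:chart} proves the first assertion. For the second we use two integral estimates. If $U=\cO$ on $N_{R'}$, then for each fixed $A$ and $k$
\begin{equation}\label{eq:moments}
\int_{|x|<R'}(1+|x|)^A\sup_{N\times\{x\}}[U]_k^{\,l}\dd\nu\le C\delta^{l/2}\qquad(l=1,2,3).
\end{equation}
Indeed, the second term in the definition of $\cO$ contributes $\lessapprox\delta^{7/8}$ when $l=1$, and $\lessapprox\delta^{7/4}$ when $l=2,3$.

Next, $\frac74(0.95)^2>\frac32$. So a function of polynomial growth has Gaussian integral $O(\delta^{3/2})$ over $\{|x|\ge R'-1\}$. By \eqref{eq:tail}, the $\mu$-integral of $1+\omega$ outside $\iota(N_{R'-1})$ is $O(\delta^{3/2})$ as well. We call these the tail bounds.

Let $\chi(x)$ now be a cutoff with bounded derivatives, equal to one on $N_{R'-1}$ and supported in $N_{R'}$.

\emph{Step 1: averaging.} Put
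\[
J=(\dot g,\dot f)=\chi\,\bigl(\iota^*(g,f)-P(g_0,f_0)\bigr)=\cO .
\]
Let $\bar J$ be the variation of $(g_0,f_0)$ whose metric component and density rate are the $\nu$-averages of $\dot g_{NN}$ and $\kappa$. By \eqref{eq:moments}, $\bar J=O(\delta^{1/2})$ in each fixed $C^k$ norm.

Consider the $NN$ block of \eqref{eq:lin} at the product $P(g_0,f_0)$. The terms that are absent from the same formula on $N$ have the form $(\partial_a-x_a/2)U$, and their $\nu$-average is zero. Thus
\[
\int\bigl(\mathrm D\Phi_{P(g_0,f_0)}[J]\bigr)_{NN}\dd\nu=\mathrm D\Phi_{(g_0,f_0)}[\bar J].
\]
The Taylor remainder of $\Phi$ is at most $C(1+|x|)[J]_2^2$. So \eqref{eq:moments} gives
\[
\Phi\bigl((g_0,f_0)+\bar J\bigr)=\int\Phi\bigl(P(g_0,f_0)+J\bigr)_{NN}\dd\nu+O(\delta).
\]
The integral over $\{|x|<R'-1\}$ has $L^2(N)$ norm at most $C\D$. The tail bounds control the rest.

By \eqref{eq:moments} and the tail bounds, $(g_0,f_0)+\bar J$ has mass $1+O(\delta^{1/2})$. Add a constant to its potential to obtain a pair $(g_1,f_1)$ of mass one. Then
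\[
\D(g_1,f_1)\le C\delta,\qquad J_1:=\chi\,\bigl(\iota^*(g,f)-P(g_1,f_1)\bigr)=\cO .
\]

\emph{Step 2: the trapezoid rule.} For $0\le t\le1$, let $\mathcal F(t)$ be the integral of $w-\Theta+1$ for the pair $P(g_1,f_1)+tJ_1$, taken against the measure $\mu_t$ of that pair. Write $J_1=(\dot g_1,\dot f_1)$, and let $\kappa_t$ be its density rate. By \eqref{eq:lin},
\[
\mathcal F'(t)=\int\bigl(\langle\Phi,\dot g_1\rangle+(w-\Theta)\kappa_t\bigr)\dd\mu_t .
\]
The Gaussian factor contributes nothing to $\Phi$ or $w$. So Lemma~\ref{lem:compact} and \eqref{eq:moments} give
\[
\mathcal F(0)=1+O(\delta^{p_N}),\qquad |\mathcal F'(0)|\le C\delta^{3/2}.
\]
At $t=1$ the pair equals $\iota^*(g,f)$ on $N_{R'-1}$. Recall that $\|\omega\|_{L^1}=E$ and that $|\kappa_1|\le C\delta^{1/20}$. With \eqref{eq:moments} and the tail bounds, this gives
\[
\mathcal F(1)=1-E+O(\delta^{3/2}),\qquad |\mathcal F'(1)|\le C\delta^{3/2}+C\delta^{1/20}E .
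\]
Since $J_1$ is uniformly small in $C^2$,
\[
|\mathcal F'''(t)|\le C\int(1+|x|)^2[J_1]_2^3\dd\bar\mu\le C\delta^{3/2}.
\]
Now use $\mathcal F(1)-\mathcal F(0)=\frac12(\mathcal F'(0)+\mathcal F'(1))+O(\sup|\mathcal F'''|)$. It gives $E\le C\delta^p+C\delta^{1/20}E$, and the last term is absorbed.
\end{proof}

\section{Entropy summation and the fixed embedding}\label{sec:sum}

\begin{proposition}\label{prop:sum}
Let $\epsilon>0$ be sufficiently small and fixed. There are a time $s_0$, a point $y_0$ that is $\epsilon$-central for all $s\ge s_0$, and numbers $\delta_j>0$ such that
\begin{equation}\label{eq:decay}
\int_{s_0+2j}^{s_0+2j+2}\D^2\le\delta_j^2\le C(1+j)^{-1-2\gamma},\qquad \sum_{l\ge j}\delta_l\le C(1+j)^{-\gamma}.
\end{equation}
Moreover, $E(s)\le Cs^{-1-2\gamma}$ for large $s$. For each $j\ge1$ there is $\tau_j\in[s_0+2j,s_0+2j+1]$ at which the hypotheses of Proposition~\ref{prop:loj} hold with $\delta=\delta_j$.
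\end{proposition}

\begin{proof}
Take $\epsilon'=\epsilon_4$ from Lemma~\ref{lem:ext}, and take $\epsilon\ll\epsilon_4$ as in Proposition~\ref{prop:loj}. Let $\delta_0\le\epsilon$ be small. By \eqref{eq:tangent} we can choose $s_0=\sigma_i$ and $y_0\in\iota_i(N\times\{0\})$ so that $E(s_0)\le\delta_0^2$ and the following hold on $[s_0,s_0+3]$. The chart $\iota_i|_{N_{1/\epsilon}}$ satisfies the inequalities that define $\epsilon$-centrality with right side $\epsilon/2$. All points of $B_s(0.9R(\delta_0))$ are $\epsilon_4$-cylindrical.

Let $s_*$ be the supremum of the times up to which this chart shows $y_0$ to be $\epsilon$-central. Put
\[
A_j^2=\int_{s_0+2j}^{s_0+2j+2}\D^2,\qquad \delta_j=\max\{A_j,\delta_{j-1}/2\}\quad(j\ge1).
\]
Then $A_j\le\delta_j\le\delta_0$ for all $j\ge0$. Choose $\tau_j\in[s_0+2j,s_0+2j+1]$ with $\D(\tau_j)\le A_j$.

We have $1\le\tau_j-\tau_{j-1}\le3$. For small $\delta_0$ we also have
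\[
e^{1/2}(0.9R(\delta_{j-1})-C)\ge R(\delta_j)+3 .
\]
So Lemma~\ref{lem:ext} and Proposition~\ref{prop:loj} apply alternately for as long as $\tau_j\le s_*$. For these $j$,
\[
F_j:=E(s_0+2j+2)+\delta_j^2\le C\delta_j^p .
\]
For every $j$, the inequality $\delta_{j+1}^2\le A_{j+1}^2+\delta_j^2/4$ gives
\[
F_j-F_{j+1}=2A_{j+1}^2+\delta_j^2-\delta_{j+1}^2\ge\tfrac34\delta_j^2 .
\]
Let $2-p<\alpha\le1$ and $\vartheta=1-(2-\alpha)/p$. Concavity gives
\begin{equation}\label{eq:tele}
F_j^\vartheta-F_{j+1}^\vartheta\ge\tfrac34\vartheta F_j^{\vartheta-1}\delta_j^2\ge c\,\delta_j^\alpha\qquad\text{when }\tau_j\le s_* .
\end{equation}
Fix $\alpha<1$ in this range. The corresponding time blocks and at most one more cover $[s_0,s_*)$. Hence
\begin{equation}\label{eq:length}
\int_{s_0}^{s_*}\D^\alpha\le C(\delta_0^{2\vartheta}+\delta_0^\alpha).
\end{equation}

For $s_0+3\le s<s_*$, all points of $B_{s-3}(1/(2\epsilon))$ are $\epsilon_4$-cylindrical. By Lemma~\ref{lem:ext}, $B_s(2/\epsilon)$ is regular. Interpolation gives $|\nabla^k\Phi|\le C_{k,\epsilon}\D^\alpha$ on $\iota_i(N_{1/\epsilon})$. By \eqref{eq:flow} and \eqref{eq:length}, the errors in this chart stay below $3\epsilon/4$ if $\delta_0$ is small in terms of $\epsilon$. Hence $s_*=\infty$.

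Now $F_j-F_{j+1}\ge cF_j^{2/p}$ for all $j$. This gives $F_j\le C(1+j)^{-p/(2-p)}$, and $p/(2-p)=1+2\gamma$. Finally, \eqref{eq:tele} with $\alpha=1$ gives $\sum_{l\ge j}\delta_l\le CF_j^{1-1/p}\le C(1+j)^{-\gamma}$.
\end{proof}

We next integrate on fixed subsets, as in \cite{FLC,LYZ}.

\begin{proposition}\label{prop:embed}
There is an open embedding $\Psi:\bar M\to M$ whose image contains $y_0$, such that $\Psi^*(g_s,f_s)\to(\bar g,\bar f)$ locally smoothly and $\Psi^*\mu=\bar\mu$. Every tangent flow at $z_*$ is the model flow. For each $A$, the ball $B_s(A\sqrt{\log s})$ is regular for all large $s$.
\end{proposition}

\begin{proof}
Fix $\rho$. Lemma~\ref{lem:ext}, applied from the times $\tau_j$, shows that $B_s(3\rho+1)$ is regular for all large $s$. Hence $|\nabla^k\Phi|\le C_{k,\rho}\D^\alpha$ on $B_s(3\rho)$, and $\D^\alpha$ is integrable by \eqref{eq:length}.

Take $s_1$ large. After time $s_1$, the length of a curve changes by a factor close to one for as long as the curve stays in $B_s(3\rho)$. A first-exit argument gives
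\[
B_s(\rho)\subset B_{s_1}(2\rho)\subset B_s(3\rho)\qquad(s\ge s_1).
\]
By \eqref{eq:flow}, $(g_s,f_s)$ converges smoothly on the middle set.

It follows that $\mathcal U=\{y:\sup_sr(y,s)<\infty\}$ is open and connected, and carries a complete limit $(g_\infty,f_\infty)$. This is the pointed smooth limit of $(M,g_s,f_s,y_0)$. The sets $\iota_i(N_1)$ have measure bounded below. So by \eqref{eq:tail} they lie at bounded distance from $y_0$ at time $\sigma_i$. Uniqueness of pointed limits gives an isometry $\Psi:(\bar M,\bar g,\bar f)\to(\mathcal U,g_\infty,f_\infty)$.

Since $\mu$ does not depend on $s$, we have $\Psi^*\mu=\bar\mu$. Now undo the flow of $\nabla f$ on bounded intervals of $s$. This shows that every sequence of parabolic rescalings converges smoothly, with its kernel, to the model flow.

The point $y_0$ is now $o(1)$-central as $s\to\infty$. By Proposition~\ref{prop:loj} and \eqref{eq:decay}, all points of $B_{\tau_j}(\sqrt{\log\tau_j})$ are $o(1)$-cylindrical. Lemma~\ref{lem:ext}, with $T$ large in terms of $A$, gives the last assertion.
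\end{proof}

\section{Convergence on regions of polynomial radius}\label{sec:outer}

\subsection{A pointwise estimate for the defect}

We replace the sequence $\delta_j$ by the smooth function
\[
\beta(s)=\sum_{j\ge0}\bigl(\delta_j+(1+j)^{-1-\gamma}\bigr)\operatorname{sech}\frac{s-s_0-2j}{10}.
\]
It satisfies $|\beta'|,|\beta''|\le\beta/10$. For large $s$, \eqref{eq:decay} gives
\begin{equation}\label{eq:beta}
cs^{-1-\gamma}\le\beta(s)\le Cs^{-1/2-\gamma},\qquad \int_{s-1}^s\D^2\le C\beta(s)^2,\qquad \int_s^\infty\beta\le Cs^{-\gamma}.
\end{equation}
For $\rho\ge1$ put
\[
\psi(s,\rho)=\beta(s-2\log\rho)\,\rho^{2\Lambda}.
\]
The delay is the time that a worldline takes to reach radius $\rho$. The function $\psi$ increases with $\rho$ and satisfies $(\partial_s+\frac\rho2\partial_\rho)\psi=\Lambda\psi$. It changes by a bounded factor when $s$ and $\log\rho$ change by bounded amounts.

Let $\Lambda_s(y)$ be the largest eigenvalue of $2\Rm_{g_s}$ on symmetric two-tensors at $y$.

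\begin{proposition}\label{prop:outer}
For each $A\ge1$ there are constants $C_k$ such that the following holds for all large $S$. Let $R\ge1$ satisfy $(50R)^{2\Lambda}\le S^\gamma$, and put $L=\max\{R,\sqrt{\log S}\}$. Suppose that, for $|s-S|\le S/4$, the ball $B_s(20L)$ is regular and
\begin{equation}\label{eq:curv}
\Lambda_s\le\Lambda+A\min\{1,(1+r)/R\}\quad\text{on }B_s(20L).
\end{equation}
Then $|\nabla^k\Phi|\le C_k\psi(S,1+r)$ on $B_S(10R)$ for every $k\ge0$.
\end{proposition}

\begin{proof}
We work on the spacetime regions $\Omega_j=\{r^2+|s-S|\le j^2L^2\}$, $j\le20$. They lie in $\{|s-S|<S/4\}$, because $L\le\sqrt S/50$. Put
\[
K=12A+4,\qquad V(s,\rho)=\psi(s,\rho)(1+\rho/R)^K,\qquad W=V(s,1+r).
\]
Treating the cases $L=R$ and $L=\sqrt{\log S}$ separately, we obtain from \eqref{eq:beta} that
\begin{equation}\label{eq:W}
cS^{-2}\le W\le C/L\quad\text{on }\Omega_{20}.
\end{equation}
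We shall prove that $|\nabla^k\Phi|\le C_kW$ on $\Omega_{12}$, which suffices.

Interior estimates for forward equations are applied in the original Ricci flow, where there is no drift. By \eqref{eq:dist}, a backward parabolic cylinder of fixed small size based in $\Omega_{j-1}$ lies in $\Omega_j$. On that cylinder, $W$ is at most a fixed multiple of its value at the base.

\emph{Step 1: a damped comparison potential.} Let $r_0\ge10$ be a large constant. Choose a cutoff $0\le\chi\le1$ with bounded spatial derivatives, equal to one on $\{r\le r_0+4\}$ and supported in $\{r<2r_0\}$. Choose a smooth $0\le\zeta\le1$, equal to one on $\Omega_{18}$ and supported in $\Omega_{19}$. On $M\times[3S/4,5S/4]$ solve
\begin{equation}\label{eq:q}
\Box q=(1-3\chi)q+\zeta\omega,\qquad q(\cdot,3S/4)=0 .
\end{equation}
By Lemma~\ref{lem:tail} and \eqref{eq:regular}, $0\le\zeta\omega\le CL^8$. In particular $q\ge0$.

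Put $\rho=r-r_0$. For large $r_0$, \eqref{eq:dist} gives $\Box\rho\ge\rho/2$ on $\{r\ge1\}$. Hence
\[
(\Box-1+3\chi)(\rho_+^4+20)\ge\rho_+^4-12\rho_+^2+20(3\chi-1)\ge1 .
\]
The maximum principle gives $q\le CL^8(\rho_+^4+20)$. Interior estimates then give $|\nabla^kq|\le C_kL^{C_k}$ on $\Omega_{17}$.

Near $y_0$ we need a better bound. Put $b=1+\gamma/6$ and $\vartheta=(b-1)/b^2$. Since $E\le CS^{-1-2\gamma}$ and $L^8\le S^4$, we have $\|\zeta\omega\|_{L^b(\mu)}\le CS^{-1-\gamma}$. From \eqref{eq:q},
\[
\frac1b\frac{\mathrm d}{\mathrm ds}\int q^b=-4\vartheta\int|\nabla q^{b/2}|^2+\int(1-3\chi)q^b+\int\zeta\omega q^{b-1},
\]
where the integrals use $\mu$. Inequality \eqref{eq:lsi} and Jensen's inequality give
\[
3\int(1-\chi)q^b\le4\vartheta\int|\nabla q^{b/2}|^2+\vartheta\log\Bigl(\int e^{3(1-\chi)/\vartheta}\Bigr)\int q^b .
\]
By \eqref{eq:tail}, the last coefficient is at most one when $r_0$ is large. Thus $\frac{\mathrm d}{\mathrm ds}\|q\|_b\le-\|q\|_b+CS^{-1-\gamma}$, and so $\|q\|_b\le CS^{-1-\gamma}$.

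On a fixed ball, interpolation between $\|\omega\|_{L^1}=E$ and \eqref{eq:regular} gives $|\nabla^k\omega|\le C_kS^{-1-\gamma}$. Interior estimates for \eqref{eq:q} now give, for each fixed $\rho_1$,
\begin{equation}\label{eq:qcore}
|\nabla^kq|\le C_{k,\rho_1}S^{-1-\gamma}\quad\text{on }\Omega_{17}\cap\{r\le\rho_1\}.
\end{equation}

Set $\tilde f=f-q$, $\tilde\Phi=\Phi(g,\tilde f)$ and $\tilde\omega=\Theta-w(g,\tilde f)$. Then
\begin{equation}\label{eq:tilde}
\tilde\Phi=\Phi+\nabla^2q,\qquad \tilde\omega=\omega+2\Delta_{\tilde f}q-|\nabla q|^2+q .
\end{equation}
By \eqref{eq:id} and \eqref{eq:flow}, $\Box f=f-n/2-\Theta+\omega$. Hence
\begin{equation}\label{eq:ftilde}
\Box\tilde f=\tilde f-n/2-\Theta+3\chi q\quad\text{on }\Omega_{18}.
\end{equation}

In the original flow, $\tilde F=|t|(\tilde f-\Theta)$ therefore solves $(\partial_t-\Delta)\tilde F=-n/2+3\chi q$. Put $\tilde T=|t|\Ric+\nabla^2\tilde F-g(t)/2=-|t|\tilde\Phi$. The Hessian intertwines the heat operator and the Lichnerowicz heat operator, so
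\[
(\partial_t-\Delta_L)\tilde T=3\nabla^2(\chi q).
\]
Apply interior estimates to this equation, using \eqref{eq:beta} and \eqref{eq:qcore}. With \eqref{eq:tilde}, they give
\begin{equation}\label{eq:core}
|\nabla^k\tilde\Phi|+|\nabla^k\tilde\omega|\le C_{k,\rho_1}\beta(s)\quad\text{on }\Omega_{17}\cap\{r\le\rho_1\}.
\end{equation}

\emph{Step 2: the forward barriers.} In the original metric,
\[
-|t|\tilde\omega=2|t|\Delta\tilde F-|\nabla\tilde F|^2+t^2\Sc+\tilde F-n|t| .
\]
Where $\chi=0$, the operator $\partial_t-\Delta$ sends $\Delta\tilde F$, $|\nabla\tilde F|^2$ and $\Sc$ to $2\langle\Ric,\nabla^2\tilde F\rangle$, $-2|\nabla^2\tilde F|^2$ and $2|\Ric|^2$, respectively. It therefore sends the right side to $2|\tilde T|^2$. So on $\Omega_{18}\cap\{r\ge2r_0\}$,
\begin{equation}\label{eq:forward}
\Box|\tilde\Phi|\le\Lambda_s|\tilde\Phi|\quad(\text{where }\tilde\Phi\ne0),\qquad \Box\tilde\omega=\tilde\omega-2|\tilde\Phi|^2 .
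\end{equation}

For $\rho\ge1$ we have $|\partial_\rho^2V|\le C_K\partial_\rho V$. Take $r_0$ large in terms of $K$, and evaluate $V$ at $\rho=r-r_0$. On $\{r\ge2r_0\}$, \eqref{eq:dist} gives
\begin{equation}\label{eq:super}
\begin{split}
\Box V\ge\Bigl(\partial_s+\frac\rho2\partial_\rho\Bigr)V&=\Bigl(\Lambda+\frac K2\frac\rho{R+\rho}\Bigr)V\\
&\ge\Bigl(\Lambda+A\min\Bigl\{1,\frac{1+r}R\Bigr\}+\frac1R\Bigr)V .
\end{split}
\end{equation}
For the outer boundary we use
\[
Z_j=e^{(r^2-j^2L^2)/8}\cosh\frac{s-S}8 .
\]
If $r_0$ is large, \eqref{eq:dist} gives $\Box Z_j\ge(\Lambda+A+1)Z_j$ on $\{r\ge2r_0\}$. We have $Z_j\ge\frac12$ on $\partial\Omega_j$, and $Z_j\le e^{-3L^2}$ on $\Omega_{j-1}$ when $j\ge13$. Since $L^2\ge\log S$, \eqref{eq:W} shows that for each fixed $C'$
\begin{equation}\label{eq:Z}
e^{C'L}Z_j\le CW\quad\text{on }\Omega_{j-1}.
\end{equation}

On the boundary of $\Omega_{17}\cap\{r\ge2r_0\}$ we have $|\tilde\Phi|\le CV+CL^CZ_{17}$. This follows from \eqref{eq:core} on the inner part and from the polynomial bounds on the outer part. By \eqref{eq:curv} and \eqref{eq:super}, the right side is a positive strict supersolution for the first inequality in \eqref{eq:forward}. The maximum principle and \eqref{eq:Z} give $|\tilde\Phi|\le CW$ on $\Omega_{16}$.

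By \eqref{eq:W}, it follows that $|\tilde\Phi|^2\le CW/R$ there. Since $\Lambda\ge1$, the term $1/R$ in \eqref{eq:super} absorbs this source in the equation for $\tilde\omega$. The same comparison gives $|\tilde\omega|\le CW$ on $\Omega_{15}$. Interior estimates yield
\begin{equation}\label{eq:tildebound}
|\nabla^k\tilde\Phi|+|\nabla^k\tilde\omega|\le C_kW\quad\text{on }\Omega_{14}.
\end{equation}

\emph{Step 3: the backward barrier.} It remains to bound the derivatives of $q$. Put
\[
\phi=1-e^{-q}\in[0,1),\qquad \mathcal P=-D_s-\Delta+2\nabla_{\nabla\tilde f}.
\]
On $\Omega_{14}\cap\{r\ge2r_0\}$, eliminating $\omega$ between \eqref{eq:q} and \eqref{eq:tilde} gives $\mathcal Pq+|\nabla q|^2=-\tilde\omega$. Thus $\phi$ solves the linear equation
\begin{equation}\label{eq:phi}
\mathcal P\phi=-\tilde\omega(1-\phi).
\end{equation}

By \eqref{eq:W} and \eqref{eq:tildebound}, Lemma~\ref{lem:growth} applies to $\tilde f$ on each time slice of $\Omega_{14}$. With \eqref{eq:ftilde} it gives
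\[
\mathcal P\tilde f=-\Box\tilde f-2\Delta_{\tilde f}\tilde f=\tilde f+O(1).
\]
So $\tilde r=2(\tilde f+C)^{1/2}$ satisfies
\[
|\tilde r-r|\le C,\qquad |\nabla\tilde r|\le1,\qquad \mathcal P\tilde r\ge\tilde r/2-C .
\]
Take a large constant $r_1\ge r_0$ and put $\tilde V=V(s,\tilde r-r_1)$. Define $\tilde Z_{14}$ like $Z_{14}$, with $\tilde r$ in place of $r$. Since $|\partial_sV|\le V/10$, on $\{r\ge2r_1\}$ we have
\[
\mathcal P\tilde V\ge\Bigl(-\partial_s+\frac\rho2\partial_\rho\Bigr)V\ge\Bigl(\Lambda-\frac15\Bigr)\tilde V,\qquad \mathcal P\tilde Z_{14}\ge0 .
\]
On the boundary of $\Omega_{14}\cap\{r\ge2r_1\}$, \eqref{eq:qcore} and $\phi<1$ give $\phi\le C\tilde V+e^{CL}\tilde Z_{14}$. The right side of \eqref{eq:phi} is at most $CW$, so the maximum principle extends this bound to the interior. By \eqref{eq:Z}, $0\le\phi\le CW$ on $\Omega_{13}$.

To differentiate \eqref{eq:phi} without losing powers of $r$, we remove its drift. Start from a small ball about a point of $\Omega_{12}$ at which $r$ exceeds a large constant, and follow $D_s-2\nabla\tilde f$ forward for unit time. Along these curves, $\frac{\mathrm d}{\mathrm ds}\tilde f=-\mathcal P\tilde f-\Delta\tilde f=-\tilde f+O(1)$. So they stay in $\Omega_{13}\cap\{r\ge2r_0\}$, and $W$ changes by a bounded factor.

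The pulled-back metrics have time derivative
\[
g-2\Ric-4\nabla^2\tilde f=-g+2\Ric+4\tilde\Phi .
\]
All its covariant derivatives are bounded, by \eqref{eq:tildebound}. In these coordinates $\mathcal P=-\partial_s-\Delta$, and interior estimates give $|\nabla^k\phi|\le C_kW$. Since $\phi\le\frac12$ by \eqref{eq:W}, the same bounds hold for $q$. Where $r$ is bounded they follow from \eqref{eq:qcore}. Finally, $\Phi=\tilde\Phi-\nabla^2q$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:embed}, only \eqref{eq:main} remains. Put $G_s=\Psi^*g_s$. Take $\epsilon_{10}$ from Lemma~\ref{lem:ext}. Fix an integer $k_0\ge\max\{2,1/\epsilon_{10}\}$, a number $0<\epsilon_0\ll\epsilon_{10}$, and a large radius $R_0$. For a small $c_1$ and a large $S_0$, put
\[
S(R)=\max\{(R^{2\Lambda}/c_1)^{1/\gamma},\,S_0R\}.
\]
Then $S(2R)\ge2S(R)$. We prove by induction over $R=2^iR_0$ that
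\begin{equation}\label{eq:induct}
[G_s-\bar g]_{k_0}\le\epsilon_0\frac{1+|x|}R\quad\text{on }N_R,\qquad\text{for all }s\ge S(R).
\end{equation}
For $R=R_0$ this follows from Proposition~\ref{prop:embed} when $S_0$ is large. Only $S_0$ depends on the flow.

Assume \eqref{eq:induct} for $R$. For $s\ge S(R)$, the ball $B_s(R/2)$ lies in $\Psi(N_{2R/3})$, and $|x|\le2r+C$ on it. So its points are $\epsilon_{10}$-cylindrical and satisfy $\Lambda_s\le\Lambda+C(1+r)/R$. By Lemma~\ref{lem:ext}, $B_s(40R)$ is regular for $s\ge S(R)+10$. By Proposition~\ref{prop:embed}, so is $B_s(21\sqrt{\log s})$.

Thus Proposition~\ref{prop:outer} applies with radius $2R$ at every time $S\ge S(2R)$, provided that $c_1\le50^{-2\Lambda}$. Its constant $A$ is independent of $R$, $c_1$ and $S_0$. We obtain
\[
|\nabla^k\Phi|\le C_k\psi(s,1+r)\quad\text{on }B_s(20R),\qquad s\ge S(2R).
\]

Consider the maximal terminal subinterval of $[S(2R),\infty)$ on which $|G_s-\bar g|\le\frac12$ throughout $N_{2R}$. It is nonempty by Proposition~\ref{prop:embed}. On it, $r\circ\Psi\le2|x|+C\le20R$, and hence $|\partial_sG_s|\le C\psi(s,1+|x|)$. Integration to infinity, using \eqref{eq:beta}, gives
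\[
|G_s-\bar g|\le C(1+|x|)^{2\Lambda}s^{-\gamma}\le Cc_1 .
\]
For small $c_1$, the interval is therefore all of $[S(2R),\infty)$.

Suppose that the derivatives of $G_s$ of order less than $k$ are bounded on this region. Converting $\nabla$ to $\bar\nabla$ gives
\[
|\partial_s\bar\nabla^kG_s|\le C_k\psi(s,1+|x|)\,(1+|\bar\nabla^kG_s|).
\]
Gronwall's inequality from $s=\infty$ and induction on $k$ yield
\begin{equation}\label{eq:final}
[G_s-\bar g]_k\le C_k(1+|x|)^{2\Lambda}s^{-\gamma}\quad\text{on }N_{2R},\qquad s\ge S(2R).
\end{equation}
For $k=k_0$ the right side is at most $Cc_1(1+|x|)/(2R)$. So \eqref{eq:induct} holds for $2R$ if $c_1$ is small, and the induction is complete.

For large $R$, the first entry in $S(R)$ is the larger one. Given a large $s$, use \eqref{eq:final} with the largest admissible $R$. This proves the metric estimate in \eqref{eq:main} with $c=2^{-2\Lambda}c_1$. Since $\Psi^*\mu=\bar\mu$, we have $\Psi^*f_s-\bar f=\frac12\log\det(\bar g^{-1}G_s)$, which gives the estimate for the potential.
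\end{proof}

\section{Sharpness and examples}\label{sec:ex}

\subsection{Round cylinders}

Let $N$ be Einstein with sectional curvatures $K_{ij}\ge0$. In an orthonormal frame that diagonalizes $\eta$,
\[
2\langle\Rm\eta,\eta\rangle=2\sum_{i\ne j}K_{ij}\eta_i\eta_j\le\sum_{i\ne j}K_{ij}(\eta_i^2+\eta_j^2)=|\eta|^2 .
\]
So $\Lambda=1$. For round spheres $\mathscr E_0=0$ as well, which gives \eqref{eq:round}.

\begin{proposition}\label{prop:sharp}
For each $m\ge2$ there is a Ricci flow on $S^{m+1}$ with tangent flow $S^m\times\R$ such that, for some $C,c'>0$ and all large $s$,
\[
[\Psi^*g_s-\bar g]_2\ge c'|x|^2/s\qquad\text{on }\{C\le|x|\le c'\sqrt s\}.
\]
Thus neither the rate nor the weight in \eqref{eq:round} can be improved. The convergence is uniform on $\{|x|\le\rho(s)\}$ exactly when $\rho(s)=o(\sqrt s)$.
\end{proposition}

\begin{proof}
Take a neckpinch of \cite{AK04,AK07} with rotation and reflection symmetry, and let $z_*$ lie on the equator. The flow is of Type I, and its blow-up there is the round cylinder. Write the rescaled metric as $\mathrm d\sigma^2+2(m-1)\mathsf u^2g_{\rm can}$, where $\sigma$ is the signed distance to the equator. By \cite[Theorem 1]{AK07}, $\mathsf u\to1$ on bounded intervals, and
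\[
\mathsf u^2=1+(1+o(1))\frac{\sigma^2}{4s}\qquad\text{for }A\le|\sigma|\le B\sqrt s ,
\]
where $A$ and $B$ are fixed and large.

Each hemisphere has $\mu$-measure $\frac12$. So by \eqref{eq:tail} the equator stays at bounded distance from $y_0$. By \eqref{eq:round}, $|\sigma|$ is then comparable to $|x|$ in the stated region.

The sectional curvature $K_1$ of the planes tangent to the orbits is an eigenvalue of the curvature operator, and $2(m-1)K_1\le\mathsf u^{-2}$. At the equator, $2(m-1)K_1\to1$. The model has only the eigenvalues $0$ and $1/(2(m-1))$. So \eqref{eq:round} and continuity give $2(m-1)K_1\ge1-C[\Psi^*g_s-\bar g]_2$ on $\{|x|\le c'\sqrt s\}$. Comparing the two bounds proves the claim.
\end{proof}

\subsection{Non-Einstein factors}

A toric Fano manifold carries a K\"ahler--Ricci soliton \cite{WZ}. The moment map pushes its volume forward to a multiple of Lebesgue measure on the anticanonical polytope. The function $v_N$ is the unique linear function on the polytope for which $e^{-v_N}\mathrm dz$ has barycenter zero.

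In the examples below, symmetry forces $v_N=at$ for a single linear coordinate $t$. If $\varrho(t)$ is the volume of a level set, then $a$ is determined by
\begin{equation}\label{eq:toric}
\int t\varrho(t)e^{-at}\dd t=0 .
\end{equation}
The mean of $t$ under $\varrho e^{-at}\mathrm dt$ decreases strictly with $a$.

\begin{proposition}\label{prop:examples}
Condition \eqref{D} holds for the Koiso--Cao soliton on the one-point blow-up of $\mathbb{CP}^l$, $l\ge2$, and for every closed K\"ahler shrinker of real dimension four. It holds for the product of any of these with a closed Einstein shrinker. It also holds for every closed four-dimensional shrinker with $\mathscr E_{1/2}=0$.
\end{proposition}

\begin{proof}
For the blow-up of $\mathbb{CP}^l$, the polytope is $\{z_i\ge-1,\ |t|\le1\}$ with $t=\sum z_i$, and $\varrho$ is proportional to $(l+t)^{l-1}$. On $[-1,1]$ the function $\varrho$ increases and $\varrho e^{-t}$ decreases. Hence $0<a<1$, and $v_N>-1$.

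For the two-point blow-up of $\mathbb{CP}^2$, the polytope is $\{|z_i|\le1,\ t\ge-1\}$ with $t=z_1+z_2$, and $\varrho=2-|t|$ on $[-1,2]$. The integral in \eqref{eq:toric} is positive at $a=0$ and equals $e+4e^{-2}-4<0$ at $a=1$. Again $v_N>-1$.

Every other del Pezzo surface is K\"ahler--Einstein \cite{Ti}, and the soliton on each is unique up to automorphisms \cite{TZ}. An additional Einstein factor does not change $v_N$.

For the last assertion, \eqref{eq:id} gives $v_N=\Sc+|\nabla f_N|^2-m/2$. Since $\Sc>0$, this exceeds $-2$ when $m=4$. So $Q_j$ is positive definite for $j\ge2$.
\end{proof}

\begin{proposition}\label{prop:negative}
On every closed shrinker,
\[
Q_2(\Ric)=\frac12\Bigl(m-\int_Nv_N^3\dd\mu_N\Bigr).
\]
There are closed K\"ahler shrinkers $N$ for which this is negative. For these, $N\times S^2$ does not satisfy \eqref{D}.
\end{proposition}

\begin{proof}
Write $v=v_N$. We have
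\[
\Delta_{f_N}v=-v,\qquad \Delta_{f_N}\Sc=\Sc-2|\Ric|^2,\qquad \Sc=m/2+v-|\nabla v|^2 .
\]
Integration against $1$ and $v$ gives
\[
2\int|\Ric|^2=\int\Sc=\frac m2-\int v^2,\qquad \int v|\Ric|^2=\int v\Sc=\int v^2-\frac12\int v^3 .
\]
Their sum is the asserted formula.

For integers $0<k<l$ consider the polytope
\[
z_1,\dots,z_{l-1},t,t'\ge-1,\qquad t+t'\le1,\qquad \textstyle\sum z_i\le1+kt .
\]
It defines a Fano $\mathbb{CP}^2$-bundle over $\mathbb{CP}^{l-1}$, of real dimension $m=2l+2$. Here $\varrho$ is proportional to $(2-t)(1+kt/l)^{l-1}$ on $[-1,2]$.

Take $k=\lfloor l^{2/5}\rfloor$ and let $l\to\infty$. Then $(1+kt/l)^{l-1}e^{-kt}\to1$ uniformly. The probability density proportional to $2-t$ has mean zero and third moment $1/5$. Hence $a=k+o(1)$, and $\int v^3\dd\mu_N=(1/5+o(1))k^3$. This exceeds $m$ for large $l$.

On $N\times S^2$, the Ricci tensors of both factors belong to $\mathscr E_1$, and $Q_2$ takes opposite signs on them.
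\end{proof}

In particular, when $\Ric$ spans $\bigoplus_{j\ge1}\mathscr E_{j/2}$, condition \eqref{D} excludes only the coincidence $\int v_N^3\dd\mu_N=m$.

\end{document}
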